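\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand\phi\varphi
\newcommand\eps{\varepsilon}
\newcommand\rn{{\mathbb{R}^n}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Fcal{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\scalp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Liouville, Fourier multipliers and plane waves]{\bfseries The Liouville theorem for Fourier multipliers without Wiener's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Schilling and Shargorodsky showed, for a large class of continuous symbols $m$, that all polynomially bounded solutions of $m(D)f=0$ are polynomials exactly when $m$ has no zero outside the origin. Their proof depends on Wiener's $1/f$ lemma for weighted convolution algebras. We give a short direct proof that needs no division by the symbol. A solution is localized near one of its frequencies, shifted and normalized. The resulting functions converge to a plane wave, which solves the equation by dominated convergence. The argument covers bounded solutions, polynomially bounded solutions and all submultiplicative weights of polynomial growth, under the original hypotheses.
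\end{abstract}

\subjclass[2020]{\emph{Primary:} 42B15; 35B53. \emph{Secondary:} 43A45, 60G51.}
\keywords{Fourier multiplier; Liouville property; L\'evy generator; spectral analysis; submultiplicative weight}

\maketitle

\noindent
A harmonic function of polynomial growth on $\rn$ is a polynomial, because the equation $|\xi|^2\widehat f=0$ confines the support of $\widehat f$ to the origin. For a general Fourier multiplier operator $m(D)$, the corresponding implication is
\begin{gather}\label{eq:0.1}
    m(D)f=0 \implies \supp\widehat f\subset\{m=0\}.
\end{gather}
If $m$ is smooth, one proves \eqref{eq:0.1} by dividing test functions by $m$. This fails for symbols that are merely continuous, such as those of general L\'evy processes.

The L\'evy generators whose bounded harmonic functions are constant were characterized by Alibaud, del Teso, Endal and Jakobsen \cite{ADEJ} and by Berger and Schilling \cite{BS}, and K\"uhn \cite{K} studied solutions of polynomial growth. Berger, Schilling and Shargorodsky \cite[Theorems 4, 8 and 12]{BSS} then proved the Liouville theorem for continuous symbols, assuming only the integrability condition that gives the equation a meaning. Closely related results were found independently by Grzywny and Kwa\'snicki \cite{GK}, and sub-exponential growth is treated in \cite{BSSS}. These three papers rescue the division by means of Wiener's $1/f$ lemma. In \cite{BSS}, the bounded case is deduced from a form of Wiener's Tauberian theorem \cite[Theorem 9.3]{Ru}, and the unbounded case from the inversion theorem for weighted convolution algebras \cite{D56,FGL}.

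This note proves the Liouville theorem of \cite{BSS}, in all three versions, without these tools. We start from a point $\xi\in\supp\widehat f$ and show that $e^{i\xi\cdot x}$ is a dominated limit of convolutions $f*v$. These convolutions are solutions, hence so is their limit, and this says that $m(\xi)=0$. Section~\ref{sec-1} contains the complete proof for bounded and polynomially bounded solutions. Section~\ref{sec-2} reaches general weights by changing one supremum. The results of \cite{BSS} on positive solutions and on coupling are not discussed here.

The idea of extracting a plane wave from the translates of a function is due to Beurling \cite{Be}. Shifting a band-limited convolution to a point of almost maximal modulus is a known device in that theory; see Koosis \cite{Ko} and Domar \cite{D56,D67}, who also considers weights. We therefore claim no priority for the statements of Lemmas~\ref{le:1.2} and~\ref{le:2.1}. Our contribution is the short argument by which they are obtained for growing functions, namely the choice of the quotients \eqref{eq:1.2} and \eqref{eq:2.3}, and their use for the Liouville theorem.

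\begin{notation}
We put $\Fcal\phi(\xi)=\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,dx$, $\widetilde\phi(x)=\phi(-x)$, $e_\xi(x)=e^{i\xi\cdot x}$ and $\scalp fg=\int fg\,dx$. Open balls are denoted by $B_r(\xi)$, and the Schwartz space by $\Scal(\rn)$. For a measurable weight $h\geq 1$, let
\begin{gather*}
    L^1_h=\{g\mid gh\in L^1(\rn)\},\qquad L^\infty_{1/h}=\{f\mid f/h\in L^\infty(\rn)\}.
\end{gather*}
If $h(x)=(1+|x|)^\beta$, we write $L^1_\beta$ and $L^\infty_{-\beta}$. Two textbook facts about distributions will be used. First, if $f\in L^\infty_{-\beta}$ and $v\in\Scal(\rn)$, then $f*v$ is smooth, $\nabla(f*v)=f*\nabla v$ and $\widehat{f*v}=\widehat v\widehat f$, see \cite[Theorem 7.19]{Ru}. Second, a distribution supported in $\{0\}$ is a finite linear combination of derivatives of $\delta_0$, and hence the Fourier transform of a polynomial, see \cite[Theorems 6.24 and 6.25]{Ru}.
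\end{notation}

\section{A direct proof of the Liouville theorem from \cite{BSS}}\label{sec-1}

The following statement contains \cite[Theorem 8]{BSS} and, for $\beta=0$, \cite[Theorem 4]{BSS}.

\begin{theorem}[Liouville property; \cite{BSS}]\label{th:1.1}
Let $\beta\geq 0$ and $m\in C(\rn)$, and assume that $\widetilde m(D)\phi:=\Fcal^{-1}(\widetilde m\widehat\phi)$ belongs to $L^1_\beta$ for each $\phi\in C_c^\infty(\rn)$. Call $f\in L^\infty_{-\beta}$ a \textbf{solution} of $m(D)f=0$ if
\begin{gather}\label{eq:1.1}
    \scalp{f}{\widetilde m(D)\phi}=0\quad\text{for all\ }\phi\in C_c^\infty(\rn).
\end{gather}
\begin{enumerate}
\item Every solution satisfies $\supp\widehat f\subset\{m=0\}$. In particular, if $\{m=0\}\subset\{0\}$, then every solution is a.e.\ equal to a polynomial of degree at most $\lfloor\beta\rfloor$.
\item If $m(\gamma)=0$ for some $\gamma\neq 0$, then there is a bounded solution that is not a.e.\ equal to a polynomial. It can be chosen real-valued if also $m(-\gamma)=0$.
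\end{enumerate}
\end{theorem}

The proof rests on one lemma, in which the operator does not appear.

\begin{lemma}\label{le:1.2}
Let $f\in L^\infty_{-\beta}$ and $\xi\in\supp\widehat f$. There are $v_\eps\in\Scal(\rn)$, $0<\eps<1$, with $\supp\widehat{v_\eps}\subset B_\eps(\xi)$, such that the functions $u_\eps:=f*v_\eps$ satisfy
\begin{gather*}
    |u_\eps(x)|\leq 2(1+|x|)^\beta
    \quad\text{and}\quad
    \lim_{\eps\to 0}u_\eps(x)=e_\xi(x)
    \quad\text{for all\ }x\in\rn.
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: shift and normalize.} Fix $\eps$. Since $\xi\in\supp\widehat f$, there is some $v$ with $\widehat v\in C_c^\infty(B_\eps(\xi))$ and $\widehat v\widehat f\neq 0$. Then $u:=f*v$ is not identically zero, and it is bounded by a multiple of $(1+|x|)^\beta$, because $1+|x-y|\leq(1+|x|)(1+|y|)$. Hence
\begin{gather}\label{eq:1.2}
    M:=\sup_{b\in\rn}\frac{|u(b)|}{(1+\eps|b|)^\beta}\in(0,\infty).
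\end{gather}
Choose a point $b$ where the quotient is at least $M/2$, and put $v_\eps:=v(b+\cdot)/u(b)$, so that $u_\eps=u(b+\cdot)/u(b)$. As $1+\eps|b+x|\leq(1+\eps|b|)(1+\eps|x|)$, we have
\begin{gather}\label{eq:1.3}
    u_\eps(0)=1,\qquad \supp\widehat{u_\eps}\subset B_\eps(\xi),\qquad |u_\eps(x)|\leq 2(1+\eps|x|)^\beta.
\end{gather}
This includes the asserted bound.

\emph{Step 2: \eqref{eq:1.3} implies convergence.} The function $w_\eps(x):=(e_{-\xi}u_\eps)(x/\eps)$ satisfies
\begin{gather*}
    w_\eps(0)=1,\qquad \supp\widehat{w_\eps}\subset B_1(0),\qquad |w_\eps(x)|\leq 2(1+|x|)^\beta.
\end{gather*}
Fix $\rho\in\Scal(\rn)$ with $\widehat\rho=1$ on $B_1(0)$. Then $w_\eps=w_\eps*\rho$, and so
\begin{gather*}
    |\nabla w_\eps(x)|=|(w_\eps*\nabla\rho)(x)|\leq 2\int(2+|y|)^\beta|\nabla\rho(y)|\,dy=:L
    \quad\text{for\ }|x|\leq 1.
\end{gather*}
The constant $L$ does not depend on $\eps$, and for $|x|\leq 1/\eps$ we get
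\begin{gather*}
    |u_\eps(x)-e_\xi(x)|=|w_\eps(\eps x)-w_\eps(0)|\leq L\eps|x|.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1.1}]
For $\phi\in C_c^\infty(\rn)$ and $g:=\widetilde m(D)\phi\in L^1_\beta$ we have
\begin{gather}\label{eq:1.4}
    \scalp{e_\xi}{g}=\widehat g(-\xi)=m(\xi)\widehat\phi(-\xi),\quad\xi\in\rn.
\end{gather}

a) Let $f$ be a solution. Since $g(\cdot+y)=\widetilde m(D)[\phi(\cdot+y)]$, \eqref{eq:1.1} gives
\begin{gather}\label{eq:1.5}
    \scalp{f*v}{g}=\int v(y)\,\scalp{f}{g(\cdot+y)}\,dy=0\quad\text{for all\ }v\in\Scal(\rn).
\end{gather}
Here Fubini's theorem applies because $|f(x-y)|\leq\mathrm{const}\,(1+|x|)^\beta(1+|y|)^\beta$ a.e. Now let $\xi\in\supp\widehat f$, choose $\phi$ with $\widehat\phi(-\xi)=1$, and take $v_\eps$ from Lemma~\ref{le:1.2}. By dominated convergence,
\begin{gather}\label{eq:1.6}
    m(\xi)=\scalp{e_\xi}{g}=\lim_{\eps\to 0}\scalp{f*v_\eps}{g}=0.
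\end{gather}
Thus $\supp\widehat f\subset\{m=0\}$. If $\{m=0\}\subset\{0\}$, it follows that $f$ is a.e.\ equal to a polynomial, whose degree cannot exceed $\beta$ since $f\in L^\infty_{-\beta}$.

b) By \eqref{eq:1.4}, $e_\gamma$ is a solution. If $m(-\gamma)=0$, then so is $\cos(\gamma\cdot x)=\frac12(e_\gamma+e_{-\gamma})(x)$. Both functions are bounded, continuous and non-constant, so neither is a.e.\ equal to a polynomial.
\end{proof}

\begin{remark}\label{re:1.3}
Step 2 is the usual proof of Bernstein's inequality. It works for every $\beta$ because of the factor $\eps$ in the denominator of \eqref{eq:1.2}. With the denominator $(1+|b|)^\beta$, the same calculation would give an error of order $\eps^{1-\beta}|x|$, which is of no use for $\beta\geq 1$. No estimate of $M$, $b$ or $v_\eps$ in terms of $\eps$ is needed, since the equation is invariant under shifts and scalar multiples.
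\end{remark}

\begin{example}\label{ex:1.4}
Let $\psi$ be the characteristic exponent of a L\'evy process with triplet $(\ell,Q,\nu)$, and assume that $\int_{|y|\geq 1}|y|^\beta\,\nu(dy)<\infty$. For $\phi\in C_c^\infty(\rn)$, the L\'evy--Khintchine formula gives
\begin{align*}
    -\widetilde\psi(D)\phi(x)
    &=-\ell\cdot\nabla\phi(x)+\frac12\nabla\cdot Q\nabla\phi(x)-\nu(\{|y|\geq 1\})\,\phi(x)\\
    &\quad+\int_{0<|y|<1}\big(\phi(x-y)-\phi(x)+y\cdot\nabla\phi(x)\big)\,\nu(dy)
    +\int_{|y|\geq 1}\phi(x-y)\,\nu(dy).
\end{align*}
All terms but the last are bounded and compactly supported. The $L^1_\beta$-norm of the last term is at most $\|\phi\|_{L^1_\beta}\int_{|y|\geq1}(1+|y|)^\beta\,\nu(dy)$. Hence Theorem~\ref{th:1.1} applies to $m=\psi$. For $\beta=0$ the moment condition always holds. Since $\psi(0)=0$ and $\psi(-\xi)=\overline{\psi(\xi)}$, we recover the theorem of \cite{ADEJ,BS}, stated as Theorem~1 in \cite{BSS}: all bounded (real or complex) solutions of $\psi(D)f=0$ are a.e.\ constant if, and only if, $\{\psi=0\}=\{0\}$.
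\end{example}

\section{The Liouville theorem for submultiplicative weights}\label{sec-2}

To allow for growth rates such as $\log(e+|x|)$, we now take any measurable function $h:\rn\to[1,\infty)$ for which there are constants $c,C,k\geq 1$ with
\begin{gather}\label{eq:2.1}
    h(x+y)\leq c\,h(x)h(y)\quad\text{and}\quad h(x)\leq C(1+|x|)^k
    \quad\text{for all\ }x,y\in\rn.
\end{gather}
These are the weights of \cite[Section 3]{BSS}. They need not be even or continuous. Together, the two inequalities yield
\begin{gather}\label{eq:2.2}
    h(x+y)\leq cC\,h(x)(1+|y|)^k.
\end{gather}
The functions $u_\eps$ must now obey two bounds: $(1+\eps|x|)^k$ for Step~2, and $h$ for dominated convergence. We get both by writing the shift as a sum of two vectors.

\begin{lemma}\label{le:2.1}
Let $f\in L^\infty_{1/h}$ and $\xi\in\supp\widehat f$. Then the conclusion of Lemma~\ref{le:1.2} holds with the bound $|u_\eps|\leq 2c\,h$.
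\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. As before, take $v$ with $\widehat v\in C_c^\infty(B_\eps(\xi))$ such that $u:=f*v\not\equiv 0$. By \eqref{eq:2.2}, $u/h$ is bounded, and a second application of \eqref{eq:2.2} shows that
\begin{gather}\label{eq:2.3}
    M:=\sup_{a,b\in\rn}\frac{|u(a+b)|}{h(a)(1+\eps|b|)^k}\in(0,\infty).
\end{gather}
Choose $a,b$ for which the quotient is at least $M/2$, and put $v_\eps:=v(a+b+\cdot)/u(a+b)$, so that $u_\eps=u(a+b+\cdot)/u(a+b)$. When estimating $u(a+b+x)$ by \eqref{eq:2.3}, we may add $x$ either to $a$ or to $b$. This gives
\begin{gather*}
    |u_\eps(x)|\leq 2\,\frac{h(a+x)}{h(a)}\leq 2c\,h(x)
    \quad\text{and}\quad
    |u_\eps(x)|\leq 2\,\frac{(1+\eps|b+x|)^k}{(1+\eps|b|)^k}\leq 2(1+\eps|x|)^k.
\end{gather*}
In particular, \eqref{eq:1.3} holds with $\beta=k$. By Step~2 in the proof of Lemma~\ref{le:1.2}, $u_\eps\to e_\xi$ pointwise.
\end{proof}

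This leads to the most general of the three versions, \cite[Theorem 12]{BSS}.

\begin{theorem}[Liouville property for submultiplicative weights; \cite{BSS}]\label{th:2.2}
Let $h$ satisfy \eqref{eq:2.1}, let $m\in C(\rn)$, and assume that $\widetilde m(D)\phi\in L^1_h$ for each $\phi\in C_c^\infty(\rn)$. Then $\supp\widehat f\subset\{m=0\}$ for every $f\in L^\infty_{1/h}$ satisfying \eqref{eq:1.1}. If $\{m=0\}\subset\{0\}$, every such $f$ is a.e.\ equal to a polynomial in $L^\infty_{1/h}$. Otherwise, \eqref{eq:1.1} has a bounded solution that is not a.e.\ equal to a polynomial.
\end{theorem}

\begin{proof}
Let $\xi\in\supp\widehat f$, choose $\phi\in C_c^\infty(\rn)$ with $\widehat\phi(-\xi)=1$, and put $g:=\widetilde m(D)\phi\in L^1_h$. By \eqref{eq:2.2}, $|f(x-y)|\leq\mathrm{const}\,h(x)(1+|y|)^k$ a.e., so Fubini's theorem again gives \eqref{eq:1.5}. With $v_\eps$ from Lemma~\ref{le:2.1} and the integrable majorant $2c\,h|g|$, we obtain \eqref{eq:1.6}, that is, $m(\xi)=0$. If $\{m=0\}\subset\{0\}$, then $\supp\widehat f\subset\{0\}$, and $f$ is a.e.\ equal to a polynomial. The last assertion is part b) of Theorem~\ref{th:1.1} with $\beta=0$.
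\end{proof}

The same proof admits a polynomial right-hand side, cf.\ \cite[Corollary 10]{BSS}.

\begin{corollary}\label{co:2.3}
Let $h$ and $m$ be as in Theorem~\ref{th:2.2}, with $\{m=0\}\subset\{0\}$, and let $p$ be a polynomial. If $f\in L^\infty_{1/h}$ and $\scalp{f}{\widetilde m(D)\phi}=\scalp p\phi$ for all $\phi\in C_c^\infty(\rn)$, then $f$ is a.e.\ equal to a polynomial.
\end{corollary}

\begin{proof}
The calculation in \eqref{eq:1.5} now gives $\scalp{f*v}{g}=\scalp{p*v}{\phi}$. Suppose that $\xi\in\supp\widehat f$ and $\xi\neq0$. For $\eps<|\xi|$, the function $\widehat{v_\eps}$ vanishes near the origin, so $p*v_\eps=0$. Hence \eqref{eq:1.6} still holds, which contradicts $m(\xi)\neq0$. Thus $\supp\widehat f\subset\{0\}$.
\end{proof}

\end{document}
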